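# A short proof that equivariant Hodge–de Rham splitting forces weak ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group $G$ act on a smooth projective curve in characteristic $p>2$. Garnek proved that if de Rham cohomology and Hodge cohomology are isomorphic as $G$-modules, then all second ramification groups are trivial. We prove this in half a page, directly from the Čech description of de Rham cohomology. The hypothesis produces two differentials, invariant under the second ramification group at a point, whose ratio is a uniformizer at that point. We also prove the converse for every finite group, and a substitute in characteristic $2$.

## 1. Introduction

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $X$ is a connected smooth projective curve over $k$, and $G$ is a finite group acting faithfully on $X$ over $k$. Faithfulness is implicit in [G1], and the trivial action shows that it is needed.

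For $P\in X(k)$, the ramification group $G_{P,i}$ consists of the elements of $G$ that fix $P$ and act trivially on $\mathcal O_{X,P}/\mathfrak m_P^{i+1}$. The action is *weakly ramified* if $G_{P,2}=1$ for all $P$. The Hodge–de Rham sequence is the exact sequence of finite-dimensional $k[G]$-modules

$$0\longrightarrow H^0(X,\Omega_X)\longrightarrow H^1_{dR}(X)\xrightarrow{\ q\ } H^1(X,\mathcal O_X)\longrightarrow 0. \tag{1}$$

**Theorem 1** (Garnek [G1, Main Theorem]). *Let $p>2$. If*
$$H^1_{dR}(X)\cong H^0(X,\Omega_X)\oplus H^1(X,\mathcal O_X) \tag{2}$$
*as $k[G]$-modules, then the action of $G$ is weakly ramified.*

The isomorphism (2) is not assumed to be compatible with (1).

### Previous work

Hortsch [H] and Köck–Tait [KT] showed by explicit computation that (1) does not split for certain hyperelliptic curves.

Garnek's proof of Theorem 1 occupies Sections 2–4 of [G1]. It computes the difference between the dimensions of the invariants on the two sides of (2). This "defect" is first written as a sum of local terms, using group cohomology of sheaves on $X/G$ and two Grothendieck spectral sequences. The local terms are then evaluated for $G=\mathbb Z/p$, using Artin–Schreier normal forms and explicit bases of $H^1(\mathbb Z/p,\,t^ak[[t]])$.

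Later work determines the module $H^1_{dR}(X)$ for $G=\mathbb Z/p$, first under an extra hypothesis [G2, Corollary 1.2] and then in general [GK, Theorem 4.1]. Theorem 1 can be recovered from the general formula, but the proof of that formula uses the defect computation of [G1]. I know of no earlier proof of the full theorem that avoids this computation.

The converse of Theorem 1 is asked about in [G1]. It is given there for groups with a cyclic Sylow $p$-subgroup. In [G2, Corollary 1.3] it is proved for $p$-group covers that have normal stabilizers and admit a "magical element".

### What is new

The main contribution is the proof of Theorem 1 in Section 2. Its only inputs are the sequence (1) and the Čech description of its terms. It needs no group cohomology, spectral sequence argument, quotient curve, Riemann–Hurwitz formula, Artin–Schreier theory or reduction to cyclic groups. It does not compute the defect, which the theorem does not require.

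Step 1 of the proof, a count of invariants, is also Garnek's starting point. Čech cocycles are used on explicit curves in [H] and [KT], and the forms $\omega_j$ below are classical differentials of the second kind. The new observation is that these forms can be chosen invariant, so that their ratio is an invariant uniformizer.

Sections 3 and 4 contain two complements, neither of which is used for Theorem 1. In characteristic $2$, condition (2) implies $|G_{P,2}|\le 2$, and this is sharp. In every characteristic and for every $G$, weak ramification implies that (1) splits. I have not found these two statements in the literature.

## 2. Proof of Theorem 1

We recall the Čech description. If $X=U\cup V$ with $U,V$ affine open, and $W=U\cap V$, then

$$H^1_{dR}(X)=\frac{\{(\omega,f)\in\Omega(U)\times\mathcal O(W)\ :\ \omega-df\in\Omega(V)\}}{\{(du,\ u-v)\ :\ u\in\mathcal O(U),\ v\in\mathcal O(V)\}},\qquad H^1(X,\mathcal O_X)=\frac{\mathcal O(W)}{\mathcal O(U)+\mathcal O(V)},$$

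and $q[\omega,f]=[f]$. Here the usual cocycle $(\omega,\ \omega-df,\ f)$ is written without its redundant middle entry. An automorphism of $X$ that preserves $U$ and $V$ acts componentwise.

Fix $P\in X(k)$ and a uniformizer $t\in k(X)$ at $P$. Put $H=G_{P,2}$. We must show that $H=1$.

Let $U=X\setminus\{P\}$. Let $V$ be the complement of the $H$-orbits of the zeros and poles of $t$ other than $P$. These open sets are $H$-stable and cover $X$. They are affine, since each omits a point. The function $t$ is a unit on $W=V\setminus\{P\}$.

**Step 1. Invariant classes lift to invariant classes.** Taking $H$-invariants in (1) gives an exact sequence
$$0\to H^0(X,\Omega_X)^H\to H^1_{dR}(X)^H\xrightarrow{\ q\ } H^1(X,\mathcal O_X)^H .$$
By (2), the dimension of the middle space is the sum of the other two dimensions. So the last map is surjective.

**Step 2. The classes of $t^{-1}$ and $t^{-2}$ are invariant.** Let $f=t^{-j}$ with $j\in\{1,2\}$. For $\sigma\in H$ we have $\sigma t/t\equiv1 \pmod{\mathfrak m_P^2}$, and hence $\sigma f/f\equiv 1\pmod{\mathfrak m_P^2}$. Thus $\sigma f-f$ is regular at $P$, that is,
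$$\sigma f-f\in\mathcal O(V)\qquad\text{for all }\sigma\in H. \tag{3}$$
So $[f]\in H^1(X,\mathcal O_X)$ is $H$-invariant. By Step 1 it lifts to an $H$-invariant de Rham class. After subtracting a coboundary, we may represent this class by a cocycle $(\omega_j,f)$ whose second entry is exactly $f$.

**Step 3. The form $\omega_j$ is itself invariant.** Let $\sigma\in H$. Since $\sigma$ fixes the class of $(\omega_j,f)$, there are $u\in\mathcal O(U)$ and $v\in\mathcal O(V)$ with
$$\sigma\omega_j-\omega_j=du,\qquad \sigma f-f=u-v .$$
By (3), the second equation shows that $u$ is also regular on $V$. So $u$ is regular on all of $X$, and is therefore constant. The first equation now gives $\sigma\omega_j=\omega_j$.

**Step 4. An invariant uniformizer.** The form $\omega_j-d(t^{-j})$ is regular at $P$. Hence
$$\omega_1=-\frac{dt}{t^2}+(\text{regular at }P),\qquad \omega_2=-\frac{2\,dt}{t^3}+(\text{regular at }P).$$
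As $p\ne2$, the rational function $s=\omega_1/\omega_2$ has a simple zero at $P$. By Step 3 it is $H$-invariant. So $H$ acts trivially on $\widehat{\mathcal O}_{X,P}=k[[s]]$, and hence on $k(X)$. Therefore $H=1$. $\qquad\blacksquare$

## 3. Characteristic 2

The assumption $p\neq 2$ was used only in Step 4. In any characteristic, Steps 1–3 show the following under hypothesis (2): for every $f\in\mathcal O(W)$ satisfying (3), there is an $H$-invariant form $\omega\in\Omega(U)$ with $\omega-df$ regular at $P$.

**Proposition 2.** *If $p=2$ and (2) holds, then $|G_{P,2}|\le2$ for every $P$.*

*Proof.* Keep the notation of Section 2. We still have an $H$-invariant form $\omega_1=d(t^{-1})+\eta$ with $\eta$ regular at $P$. Let $\sigma\in H$ and write $\sigma t=t(1+ct^2+\cdots)$. The invariance of $\omega_1$ gives
$$\eta-\sigma\eta=d\big(\sigma (t^{-1})-t^{-1}\big)=(-c+O(t))\,dt .$$
The left side vanishes at $P$, because $\sigma$ acts trivially on $\mathfrak m_P/\mathfrak m_P^2$. So $c=0$.

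Thus $\sigma t/t\equiv 1\pmod{\mathfrak m_P^3}$ for all $\sigma\in H$, and $f=t^{-3}$ satisfies (3). We obtain an $H$-invariant form $\omega_3$ with a pole of order exactly $4$ at $P$. The $H$-invariant function $\omega_1/\omega_3$ has order $2$ at $P$. The map $X\to X/H$ has ramification index $|H|$ at $P$, so $|H|$ divides $2$. $\qquad\blacksquare$

**Example 3.** The bound is attained. Let $p=2$, let $X$ be the elliptic curve $y^2+y=x^3$, and let $G$ be generated by $\sigma=[-1]:(x,y)\mapsto(x,y+1)$. Then $\sigma$ acts on $H^1_{dR}(X)$ as $-1=1$, so (2) holds. At the origin $O$, the uniformizer $t=x/y$ satisfies
$$\sigma t-t=\frac{x}{y^2+y}=x^{-2},$$
which has order $4$. Hence $G_{O,2}=G$ has order $2$.

## 4. The converse

**Theorem 4.** *Let $p$ be any prime. If the action of $G$ is weakly ramified, then (1) splits as a sequence of $k[G]$-modules.*

We use two known results.

* **Köck's theorem** [K, Theorem 2.1(a)(ii)]. Suppose the action is weakly ramified. Let $D=\sum n_P[P]$ be a $G$-invariant divisor with $n_P\equiv-1\pmod{|G_{P,1}|}$ for all $P$. If one of $H^0(X,\mathcal O_X(D))$ and $H^1(X,\mathcal O_X(D))$ vanishes, then the other is a projective $k[G]$-module.

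* **The Fitting decomposition**, familiar from the theory of the Hasse–Witt matrix. A finite-dimensional $k$-vector space $E$ with a $p$-linear endomorphism $F$ decomposes as $E=E_s\oplus E_n$, where $E_s=\operatorname{im}F^r$ and $E_n=\ker F^r$ for $r\gg0$. The map $F$ is bijective on $E_s$ and nilpotent on $E_n$. Linear maps commuting with $F$ respect this decomposition, so $E\mapsto E_n$ is an exact functor.

*Proof.* Let $N=H^1(X,\mathcal O_X)$, with $F$ induced by $f\mapsto f^p$. Since $F$ commutes with $G$, we have $N=N_s\oplus N_n$ as $k[G]$-modules. It suffices to find an equivariant section of $q$ over each summand.

*The summand $N_s$.* Since $d(f^p)=0$, the map $f\mapsto f^p$ is a morphism of complexes from $\mathcal O_X$, placed in degree $0$, to $\Omega_X^\bullet$. It induces a $p$-linear $G$-equivariant map $\Phi:N\to H^1_{dR}(X)$ with $q\circ\Phi=F$. Then $\Phi\circ(F|_{N_s})^{-1}$ is a $k$-linear equivariant section over $N_s$. This is the standard splitting for ordinary curves; compare [G1, Section 5].

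*The summand $N_n$.* Choose a nonempty finite $G$-stable set $S\subset X(k)$ containing all ramified points. We have $H^0(X,\mathcal O_X(-S))=0$, so $M=H^1(X,\mathcal O_X(-S))$ is projective by Köck's theorem. The sequence $0\to\mathcal O_X(-S)\to\mathcal O_X\to\mathcal O_S\to0$ gives an exact sequence
$$0\to k^S/k\to M\to N\to0$$
compatible with $G$ and with the $p$-th power map $F$. As $F$ is bijective on $k^S/k$, we get $N_n\cong M_n$. This is a direct summand of the $k[G]$-module $M$, so it is projective. Hence the surjection $q$ has an equivariant section over $N_n$. $\qquad\blacksquare$

**Remark.** Section 5.1 of the arXiv version of [G1] proposes a counterexample to the converse in characteristic $2$. It is the elliptic curve $y^2+y=x^3$ with its automorphism group of order $24$. That group contains $[-1]$, which lies in the second ramification group at the origin by Example 3. So the action is not weakly ramified, and there is no conflict with Theorem 4.

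Theorems 1 and 4 together give the following.

**Corollary 5.** *For $p>2$ and any finite group $G$ acting faithfully on $X$, the following are equivalent:*

* *the sequence (1) splits $G$-equivariantly;*
* *there is an isomorphism (2) of $k[G]$-modules;*
* *the action is weakly ramified.*

## References

Numbering of results follows the arXiv versions.

[G1] J. Garnek, *Equivariant splitting of the Hodge–de Rham exact sequence*, Math. Z. 300 (2022), 1917–1938. arXiv:1904.05074.

[G2] J. Garnek, *$p$-group Galois covers of curves in characteristic $p$*, Trans. Amer. Math. Soc. 376 (2023), 5857–5897. arXiv:2201.04861.

[GK] J. Garnek and A. Kontogeorgis, *The de Rham cohomology of covers with cyclic $p$-Sylow subgroup*. arXiv:2504.01499.

[H] R. Hortsch, *On the canonical representation of curves in positive characteristic*, New York J. Math. 18 (2012), 911–924. arXiv:1112.1468.

[K] B. Köck, *Galois structure of Zariski cohomology for weakly ramified covers of curves*, Amer. J. Math. 126 (2004), 1085–1107. arXiv:math/0207124.

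[KT] B. Köck and J. Tait, *On the de-Rham cohomology of hyperelliptic curves*, Res. Number Theory 4 (2018). arXiv:1709.03422.
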